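\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal Weighted Nash Inequalities and Kernel Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the diffusion semigroup on $\R^n$ whose reversible measure has density proportional to $\exp(-(1+|x|^2)^{a/2})$, with $a>1$. For an arbitrary weight we determine, up to constants, the best rate function in the weighted Nash inequality. We then determine the best non-uniform bound on the kernel density: for all $t>0$ and all $x$, we estimate $p_t(x,x)$ from above and from below by the same explicit expression, with no loss in the exponential factor. The form of this expression changes at $a=3/2$.
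\end{abstract}

\section*{Introduction}

Nash's inequality $\|f\|_2^{1+2/n}\le C\|f\|_1^{2/n}\|\nabla f\|_2$ for the Lebesgue measure expresses the fact that the heat kernel of $\R^n$ is at most $Ct^{-n/2}$. A similar equivalence is available for symmetric Markov semigroups with bounded kernels, see \cite{coulhon}. When the kernel is unbounded, one inserts a positive weight $V$ in the $L^1$ norm and asks that
\begin{equation}\label{wn}
\phi\Big(\frac{\|f\|_2^2}{\|fV\|_1^2}\Big)\le\frac{\cE(f,f)}{\|fV\|_1^2}
\end{equation}
whenever the argument of $\phi$ exceeds some threshold. Here $\cE$ is the Dirichlet form and $\phi(X)/X$ is nondecreasing. Such a $\phi$ is called a \emph{rate function} for $V$. F.-Y.~Wang \cite{wang}, and D.~Bakry, F.~Bolley, I.~Gentil and P.~Maheux \cite{bbgm}, showed that \eqref{wn} leads to bounds $p_t(x,y)\le K(t)V(x)V(y)$ on the kernel density, provided $V$ is a Lyapunov function and $1/\phi$ is integrable at infinity.

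The model case is the measure with density proportional to $e^{-T^a}$, where $T(x)=(1+|x|^2)^{1/2}$ and $a>1$. Its semigroup has a bounded kernel only if $a>2$ (see \cite{kkr}). The main theorem of \cite{bbgm} states that on the real line, for each weight $V_\beta=e^{T^a/2}T^{-\beta}$, there is an exponent $\gamma\in(0,1)$ such that
\begin{equation}\label{power}
\|f\|_2^2\le C\Big[\|fV_\beta\|_1^2+\|fV_\beta\|_1^{2(1-\gamma)}\cE(f,f)^\gamma\Big].
\end{equation}
That paper leaves aside necessary and sufficient conditions. It closes by observing that no $V_\beta$ is optimal, and by discussing what the optimal bound on $p_t(x,x)$ could be.

F.~Bolley, A.~Guillin and X.~Wang \cite{bgw} then gave a sufficient condition for general weights on $\R^n$. It yields \eqref{power} with $\gamma=\delta/(1+\delta)$, and the bound
\begin{equation}\label{bgwbound}
p_t(x,y)\le Ct^{-\delta}V_\beta(x)V_\beta(y)\,e^{-\frac{|x-y|^2}{4(1+\varepsilon)t}},\qquad
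\delta=\frac n2+\frac{\beta_+}{a-1},
\end{equation}
for $t\le1$ and $\varepsilon>0$. They also point to the problem of optimal on-diagonal bounds.

The generator is conjugate to a Schr\"odinger operator whose potential grows like $|x|^{2a-2}$, and stronger information comes from that side. After earlier work of A.~Sikora \cite{sikora} and of G.~Metafune and C.~Spina \cite{ms}, global two-sided bounds were obtained by X.~Chen and J.~Wang \cite{cw} and by M.~Baraniewicz and K.~Kaleta \cite{bk}. They cover general classes of potentials and also hold off the diagonal. However, the constants in the exponents of their upper and lower bounds differ. For $1<a<2$ and $t$ of order $|x|^{2-a}$, they determine $p_t(x,x)$ only up to a factor $e^{C|x|^a}$, which is as large as the weights under discussion.

Here we close both gaps for the model case, for all $a>1$ and in all dimensions. We characterize the pairs $(V,\phi)$ for which \eqref{wn} holds, and we find $p_t(x,x)$ up to a multiplicative constant independent of $t$ and $x$.

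\section{Setting and summary of the results}

Let $n\ge1$, $a>1$ and $U=T^a$. Let $d\mu=\rho\,dx$ be the probability measure on $\R^n$ with $\rho=Z^{-1}e^{-U}$. The operator $L=\Delta-\nabla U\cdot\nabla$ has Dirichlet form $\cE(f,f)=\int|\nabla f|^2d\mu$, and $p_t(x,y)$ denotes the continuous density of $e^{tL}$ with respect to $\mu$. We identify radial functions with their profiles and set
$$
w(s)=\tfrac12U'(s),\qquad b=\tfrac12\Delta U=w'+\frac{n-1}{s}\,w,\qquad \theta=\frac1{2a-2}.
$$
The function $w$ increases from $0$ to $\infty$, and $b>0$. As in \cite{wang,bbgm}, multiplication by $\sqrt\rho$ turns $-L$ into
$$
H=-\Delta+W,\qquad W=w^2-b,
$$
on $L^2(dx)$. The kernel of $e^{-tH}$ is $\sqrt{\rho(x)\rho(y)}\,p_t(x,y)$. Since $W$ tends to infinity, the spectrum is discrete.

\medskip

Our first result, Theorem~\ref{thm:nash}, attaches to every positive continuous weight $V$ a function $\phi_V$, defined by local averages of $V\sqrt\rho$. Up to a dilation of the variable, $\phi_V$ is the largest rate function for $V$. In particular \eqref{power} holds if and only if $\gamma\ge\delta/(1+\delta)$.

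A weight that does not depend on time cannot capture the size of the kernel. By the Cauchy--Schwarz inequality, the smallest $V_t$ such that $p_t(x,y)\le V_t(x)V_t(y)$ is $V_t(x)=p_t(x,x)^{1/2}$, and our main result identifies this function. Given $x$ and $t$, write $R=|x|$ and $E=w(R)^2$, and for $\lambda\ge0$ let
\begin{equation}\label{Phi}
d(\lambda)=\int_0^R\sqrt{(w(s)^2-\lambda)_+}\,ds,\qquad
\Phi(\lambda)=U(R)-2d(\lambda)-\lambda t,\qquad M=\max_{\lambda\ge0}\Phi(\lambda).
\end{equation}
We have $\Phi(0)=1$, so $1\le M\le U(R)$. The number $U(R)-M$ is the least action of a loop of duration $t$ based at $x$ (Remark~\ref{rem:action}). Define
\begin{equation}\label{Pi}
\Pi_t(x)=
\begin{cases}
1+t^{-n/2}e^{M} & \text{if } 1<a<3/2,\\[2pt]
1+t^{-n/2}e^{M}+\displaystyle\int_2^{R/2}u^{-\frac{n+1}4}\,e^{R^{3/2}-(R-u)^{3/2}-\frac9{16}tu}\,du & \text{if } a=3/2,\\[10pt]
\min\big\{t,\,M^{(2-a)_+/a}\big\}^{-n/2}\,e^{M} & \text{if } a>3/2,
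\end{cases}
\end{equation}
where the integral is omitted if $R\le4$. Theorem~\ref{thm:main} states that
$$
C^{-1}\,\Pi_t(x)\le p_t(x,x)\le C\,\Pi_t(x)\qquad\text{for all } t>0,\ x\in\R^n,
$$
with $C$ depending only on $a$ and $n$.

The threshold $3/2$ has a dynamical meaning. For $3/2\le a<2$, the diffusion started from a distant point comes within bounded $L^2$ distance of equilibrium, to first order, when the gradient flow reaches the origin. For $1<a<3/2$ it does so later, by a factor strictly larger than one (Corollary~\ref{cor:time}).

\medskip

Section~\ref{sec:nash} deals with the Nash inequalities and is independent of what follows. In Section~\ref{sec:spec} we estimate the spectral measure at a point and deduce an integral formula for $p_t(x,x)$. This integral is evaluated in Section~\ref{sec:main}.

\medskip
\noindent{\bf Notation.} The norms $\|\cdot\|_p$ refer to $\mu$, and test functions in \eqref{wn} and \eqref{power} are Lipschitz with compact support. Unless otherwise stated, the positive constants $c,C$ depend only on $a$, $n$ and previously fixed constants. We write $F\asymp G$ for $cG\le F\le CG$.

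\section{The best rate function for an arbitrary weight}\label{sec:nash}

Let $V$ be positive and continuous, and let $v=V\sqrt\rho$. We use the notion of negligible set from Molchanov's criterion for discreteness of the spectrum, see \cite{mazya}. Let $B$ be a ball of radius $\ell$, and let $kB$ be the concentric ball of radius $k\ell$. A compact set $F\subset\bar B$ is \emph{negligible} if there is a Lipschitz function $\chi$, vanishing outside $2B$, such that
$$
\chi\ge1\ \text{ on }F,\qquad \int|\nabla\chi|^2dx\le\varepsilon_n\ell^{n-2}.
$$
Here $\varepsilon_n\in(0,1)$ is fixed so small that, by the Poincar\'e inequality, these conditions imply $\int\chi^2dx\le2^{-n-2}|B|$. In particular $|F|\le|B|/2$. On the line only the empty set is negligible. We set
$$
m(\ell)=\inf\ \ell^{-n}\int_{B\setminus F}v\,dx,\qquad \Theta(\ell)=\ell^{-n}m(\ell)^{-2},
$$
where the infimum runs over the balls $B$ of radius $\ell$ centred in $\{|x|\le\ell^{-2\theta}\}$ and over their negligible subsets $F$. Then $0<\Theta<\infty$, and $\Theta(\ell)\to\infty$ as $\ell\to0$.

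\begin{lemma}\label{lem:sp}
There are $\ell_0$ and $C$, depending only on $a$ and $n$, such that for $\ell\le\ell_0$:
\begin{itemize}
\item[(i)] every $f$ satisfies $\|f\|_2^2\le C\ell^2\cE(f,f)+C\Theta(\ell)\|fV\|_1^2$;
\item[(ii)] some $f\neq0$ satisfies $\Theta(\ell)\|fV\|_1^2\le C\|f\|_2^2$ and $\cE(f,f)\le C\ell^{-2}\|f\|_2^2$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof the integrals are Lebesgue integrals. We may take $f\ge0$. For $g=f\sqrt\rho$ we have $\|f\|_2^2=\int g^2$, $\|fV\|_1=\int gv$ and $\cE(f,f)=\int(|\nabla g|^2+Wg^2)$. Moreover $cT^{2a-2}-C\le W\le CT^{2a-2}$.

(i) Let $B$ be one of the balls in the definition of $m(\ell)$, and let $\bar g$ be the mean of $g$ on $2B$. Suppose that $\bar g>0$ and put $F=\bar B\cap\{g\le\bar g/2\}$. If $F$ is negligible, then $\bar g\,\ell^nm(\ell)\le2\int_Bgv$. Otherwise take $\chi=2\eta\,(1-g/\bar g)$, where $\eta$ is a standard cutoff between $B$ and $2B$. The Poincar\'e inequality on $2B$ gives
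$$
\varepsilon_n\ell^{n-2}\le\int|\nabla\chi|^2\le C\bar g^{-2}\int_{2B}|\nabla g|^2 .
$$
In all cases, using the Poincar\'e inequality once more,
$$
\int_{2B}g^2\le C\ell^2\int_{2B}|\nabla g|^2+C\Theta(\ell)\Big(\int_Bgv\Big)^2 .
$$
Cover $\{|x|\le\ell^{-2\theta}\}$ by such balls, whose doubles have bounded overlap. Outside this set $1\le\ell^2T^{2a-2}$. Summing, we get
$$
\|f\|_2^2\le C\ell^2\big(\cE(f,f)+\|f\|_2^2\big)+C\Theta(\ell)\|fV\|_1^2,
$$
and (i) follows for small $\ell$.

(ii) Choose $B$, $F$ and $\chi$ with $\int_{B\setminus F}v\le2\ell^nm(\ell)$, and truncate $\chi$ so that $0\le\chi\le1$. Let $g=\eta\,(1-\chi)$, where $\eta$ is now a cutoff between $\frac12B$ and $B$. Then $\int g^2\ge c\ell^n$ by the choice of $\varepsilon_n$, and $\int gv\le2\ell^nm(\ell)$. Since $W\le C\ell^{-2}$ on $B$, we also have $\cE(f,f)\le C\ell^{n-2}$.
\end{proof}

For $X\ge\Theta(\ell_0)$ we define
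$$
\phi_V(X)=X\,\sup\{\ell^{-2}:\ \ell\le\ell_0,\ \Theta(\ell)\le X\}.
$$

\begin{theorem}\label{thm:nash}
There is a constant $C=C(a,n)$ with the following property. For every positive continuous weight $V$, the function $X\mapsto\phi_V(X/C)$ is a rate function for $V$, and every rate function $\phi$ for $V$ satisfies $\phi(X)\le\phi_V(CX)$ for large $X$.
\end{theorem}

\begin{proof}
Let $C$ be the constant of Lemma~\ref{lem:sp}; we prove the statement with $2C$. Put $X=\|f\|_2^2/\|fV\|_1^2$. If $\Theta(\ell)\le X/(2C)$, then (i) gives $\cE(f,f)\ge\|f\|_2^2/(2C\ell^2)$. Optimizing over $\ell$ gives \eqref{wn} with the function $\phi_V(\cdot/(2C))$.

Conversely, let $\phi$ be a rate function and let $X$ be large. Define $\ell$ by $\ell^{-2}=2\phi_V(CX)/(CX)$. Then $\ell\le\ell_0$ and $\Theta(\ell)>CX$, so the function $f$ in (ii) has $X'=\|f\|_2^2/\|fV\|_1^2>X$. Hence $\phi(X)/X\le\phi(X')/X'\le C\ell^{-2}$. This says that $\phi(X)\le2\phi_V(CX)\le\phi_V(2CX)$.
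\end{proof}

\begin{corollary}
Let $\beta\in\R$ and $\gamma\in(0,1)$. Then \eqref{power} holds on $\R^n$ if and only if
$$
\gamma\ge\frac{n(a-1)+2\beta_+}{(n+2)(a-1)+2\beta_+}=\frac\delta{1+\delta}.
$$
\end{corollary}

\begin{proof}
Here $v\asymp T^{-\beta}$, so $m(\ell)\asymp\ell^{2\theta\beta_+}$, $\Theta(\ell)\asymp\ell^{-2\delta}$ and $\phi_V(X)\asymp X^{1+1/\delta}$. Inequality \eqref{power} says precisely that $cX^{1/\gamma}$ is a rate function for some $c>0$.
\end{proof}

\begin{remark}
The sufficiency of this condition on $\gamma$ is due to \cite{bgw}, and the splitting of $\R^n$ in the proof of (i) is also used there. The general condition of \cite{bgw} involves the infimum of $v$ on a large ball. Replacing it by $m(\ell)$ makes the condition necessary as well.
\end{remark}

\section{An integral formula for the diagonal of the kernel}\label{sec:spec}

For $s\ge1$ we have $w\asymp s^{a-1}$, $(w^2)'\asymp s^{2a-3}$, $(w^2)''=O(s^{2a-4})$ and $b^{(k)}=O(s^{a-2-k})$. Let $r(\lambda)$ be the inverse function of $w^2=\frac{a^2}4s^{2a-2}(1+s^{-2})^{a-2}$, and let $r_0(\lambda)=(4\lambda/a^2)^\theta$. For $\lambda\ge1$,
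\begin{equation}\label{r}
r\asymp\lambda^\theta,\qquad r'\asymp\lambda^{\theta-1},\qquad r^{(k)}=r_0^{(k)}+O(\lambda^{-\theta-k})\quad(k=0,1,2).
\end{equation}
The function $\Phi$ decreases on $[E,\infty)$, and on $(0,E)$
\begin{equation}\label{tau}
\Phi'=\tau-t,\qquad \tau(\lambda)=\int_{r(\lambda)}^R\frac{ds}{\sqrt{w^2-\lambda}}=\int_\lambda^E\frac{r'(\eta)\,d\eta}{\sqrt{\eta-\lambda}}.
\end{equation}

We shall use the following functions of $\lambda$:
$$
\Lambda=\lambda^{2(1-\theta)/3},\qquad \ell=\Lambda^{-1/2},\qquad h=\min\{\lambda,E-\lambda\},
$$
$$
\sigma=\lambda^{\theta-1}h^{1/2},\qquad D=\lambda^{\theta-1}h^{-1/2},\qquad
\omega=h^{-1/2}\sigma^{-(n-1)/2}=\sigma^{-n/2}D^{1/2}.
$$
The first two are the Airy scales of energy and length at the turning point $r(\lambda)$. They satisfy $r'\Lambda\asymp\ell$ and $\Lambda/\lambda\asymp\ell/r\asymp r^{-2a/3}$. We write $\Lambda_E=\Lambda(E)$, so that $\Lambda_E\asymp R^{(4a-6)/3}$ for $R\ge1$. For $1\le\lambda\le E-\Lambda_E$ we have $h\ge c\Lambda$ and
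\begin{equation}\label{scales}
\sigma h=Dh^2=(h/\Lambda)^{3/2},\qquad \sigma\Lambda=(h/\Lambda)^{1/2}.
\end{equation}
For $1\le\lambda<E$, formulas \eqref{r} and \eqref{tau} give
\begin{equation}\label{tausigma}
\tau\ge c\sigma,\qquad\text{and}\qquad \tau\asymp\sigma\ \text{ if }\lambda\ge E/2\text{ or }a>2.
\end{equation}

We first dispose of short times and of bounded $x$.

\begin{lemma}\label{lem:short}
For $R\ge1$ and all $t>0$,
\begin{equation}\label{Mshort}
0\le M-\big(U(R)-tE\big)\le Ct^3R^{4a-6}.
\end{equation}
Fix $A,R_0\ge1$. If $R\ge1$ and $t\le A/\Lambda_E$, then $p_t(x,x)\asymp t^{-n/2}e^{U(R)-tE}\asymp t^{-n/2}e^M$. If $R\le R_0$, then $p_t(x,x)\asymp1+t^{-n/2}$ for all $t>0$.
\end{lemma}

\begin{proof}
For $\lambda\le E$ we have $d(\lambda)=\int_\lambda^Er'(\eta)\sqrt{\eta-\lambda}\,d\eta\ge cR^{3-2a}(E-\lambda)^{3/2}$. Maximizing $\Phi(\lambda)-\Phi(E)=t(E-\lambda)-2d(\lambda)$ gives \eqref{Mshort}.

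By the Feynman--Kac formula,
$$
\rho(x)\,p_t(x,x)=(4\pi t)^{-n/2}\,\mathbb E\exp\Big(-t\int_0^1W(x+\sqrt{2t}\,B_u)\,du\Big),
$$
where $B$ is a standard Brownian bridge. Let $R\ge1$. For all $y$,
$$
W(x+y)\ge E-CR^{a-2}-CR^{2a-3}|y| ;
$$
use the mean value theorem if $|y|\le R/2$, and $W\ge-C$ otherwise. Also $W(x+y)\le E+CR^{2a-3}|y|$ as long as $|y|/R$ is bounded. For $t\le A/\Lambda_E$, the quantities $tR^{a-2}$, $t^{3/2}R^{2a-3}$ and $\sqrt t/R$ are bounded. The upper bound follows because $\sup|B|$ has all exponential moments. The lower bound follows by restricting to the event $\sup|B|\le1$.

For $R\le R_0$ and $t\le1$ the same formula gives $p_t(x,x)\asymp t^{-n/2}$. For $t\ge1$ we use $1\le p_t(x,x)\le p_1(x,x)$.
\end{proof}

Let $(e_k)$ be an orthonormal basis of $L^2(\mu)$ made of eigenfunctions of $-L$. Let $\nu$ be the measure that puts mass $e_k(x)^2$ at the $k$-th eigenvalue, and let $\tilde\nu=e^{2d(\lambda)-U(R)}\nu$. Then
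\begin{equation}\label{spec}
p_t(x,x)=\int e^{-\lambda t}\,d\nu=\int e^{\Phi}\,d\tilde\nu .
\end{equation}
The key step is to show that, at the scale $\Lambda$, the measure $\tilde\nu$ has density comparable to $\omega$. We use the Liouville--Green approximation in the following form \cite[Chapter~6, Theorem~2.1]{olver}. If $Q>0$ is $C^2$ on $[y,\infty)$ and $\int_y^\infty|Q^{-1/4}(Q^{-1/4})''|\le1/2$, then $u''=Qu$ has two solutions
\begin{equation}\label{LG}
Q(s)^{-1/4}\exp\Big(\pm\int_y^s\sqrt Q\Big)\,(1+\epsilon_\pm(s)),\qquad |\epsilon_\pm|\le e^{1/4}-1 .
\end{equation}

\begin{proposition}\label{prop:window}
There are constants $K$, $K_1$ and $\lambda_0$ such that
$$
\tilde\nu\big([\lambda-K\Lambda,\lambda+K\Lambda]\big)\asymp\Lambda\,\omega(\lambda)
\qquad\text{for }\lambda_0\le\lambda\le E-K_1\Lambda_E .
$$
Moreover the $\tilde\nu$-measure of any fixed bounded interval is bounded uniformly in $x$.
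\end{proposition}

\begin{proof}
Write $I=[\lambda-K\Lambda,\lambda+K\Lambda]$, $r=r(\lambda)$ and $\xi=\min\{r,R-r\}$. Then $\xi\asymp r'h\asymp\sigma\sqrt h$ and $\xi/\ell\asymp h/\Lambda$. The constants are chosen in the following order. First $K$ is fixed in Step~1, and then a large $K'$ in Step~2. Finally $\lambda_0$ and $K_1$ are taken so large that $r$ is large, $h\ge\Lambda$ and $\xi\ge2K'\ell$. We put $y=r+K'\ell$.

\smallskip
\emph{Step 1: separation of variables.} Let $N_j$ be the dimension of the space of spherical harmonics of degree $j$, and let $\kappa_j=j(j+n-2)$. For $n\ge2$ we have $N_j\asymp(1+j)^{n-2}$. For $n=1$ only $j=0,1$ occur, with $N_j=1$ and $\kappa_j=0$. For each $j$ there is an orthonormal basis of $L^2(0,\infty)$ made of solutions of
$$
u''=Qu,\qquad Q=w^2-\lambda'-\tilde b+\frac{\kappa_j}{s^2},\qquad \tilde b=b-\frac{(n-1)(n-3)}{4s^2},
$$
where $\lambda'$ is the corresponding eigenvalue of $H$. The addition formula for spherical harmonics gives
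\begin{equation}\label{sep}
\tilde\nu(I)=\frac Z{|S^{n-1}|}\sum_jN_j\sum_{\lambda'\in I}R^{1-n}u(R)^2e^{2d(\lambda')} .
\end{equation}
Set $z=z_j=\kappa_j\sigma/r^2$. By \eqref{scales}, $\kappa_j/r^2\le z\Lambda$.

Let $\psi$ be a smooth function supported in $[r,r+\ell]$, with $\int\psi^2=1$ and $\int\psi''^2\le C\Lambda^2$. If $z\le1$, then $|w^2-\lambda-\tilde b+\kappa_j/s^2|\le C\Lambda$ on its support. By Parseval's identity, $\sum(\lambda'-\lambda)^2\langle u,\psi\rangle^2\le C_0^2\Lambda^2$, with $C_0$ depending only on $a$ and $n$. We choose $K=2C_0$, so that
\begin{equation}\label{cheb}
\sum_{\lambda'\in I}\langle u,\psi\rangle^2\ge\frac34\qquad\text{if }z\le1.
\end{equation}

\smallskip
\emph{Step 2: from $y$ to $R$.} Let $\lambda'\in I$, and put $q=w^2-\lambda'$ and $Q_0=q-\tilde b$. For $s\ge r$ we have $w^2-\lambda\asymp s^{2a-3}(s-r)$, and this is at least $cK'\Lambda$ for $s\ge y-\ell$. Hence for large $K'$ and $s\ge y-\ell$,
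$$
q\asymp s^{2a-3}(s-r),\qquad |\tilde b|\le Cr^{-a/3}q,\qquad Q_0\asymp q,\qquad |Q^{(k)}|\le C\,\frac{Q}{(s-r)^{k}}\quad(k=1,2),
$$
with constants independent of $K'$ and $j$. Therefore $|Q^{-1/4}(Q^{-1/4})''|\le C(s-r)^{-2}q^{-1/2}$. Splitting the integral at $2r$, we find
\begin{equation}\label{err}
\int_y^\infty(s-r)^{-2}q^{-1/2}\,ds\le CK'^{-3/2}+Cr^{-a}\le CK'^{-3/2}.
\end{equation}
We fix $K'$ so large that \eqref{LG} applies. Since $u$ is square integrable, it is a multiple of the decaying solution, so
\begin{equation}\label{uR}
u(R)^2\asymp u(y)^2\Big(\frac{Q(y)}{Q(R)}\Big)^{1/2}\exp\Big(-2\int_y^R\sqrt{Q_0}-Y\Big),\qquad Y=2\int_y^R\big(\sqrt Q-\sqrt{Q_0}\big).
\end{equation}

Now $2\sqrt{Q_0}=2\sqrt q-b/\sqrt q+O\big((\tilde b^2/q+s^{-2})q^{-1/2}\big)$, and the error is dominated by the integrand of \eqref{err}. We have $\int_y^R\sqrt q=d(\lambda')+O(1)$, since the missing part has length $O(\ell)$ and $q=O(\Lambda)$ there. The integrals of $b/\sqrt q$ over $[y,2r]$ and of $b/w$ over $[r,2r]$ are bounded. For $s\ge2r$ these two functions differ by $O(\lambda s^{1-2a})$, whose integral is bounded. As $b/w$ is the derivative of $\log(w s^{n-1})$, we conclude that
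\begin{equation}\label{phase}
2\int_y^R\sqrt{Q_0}=2d(\lambda')-\log\frac{\sqrt E\,R^{n-1}}{\sqrt\lambda\,r^{n-1}}+O(1).
\end{equation}

Next we claim that
\begin{equation}\label{Y}
c\min\{z,\sqrt z\}\le Y\le Cz .
\end{equation}
Indeed $Y\le C\kappa_j\int_y^Rs^{-2}q^{-1/2}\,ds\le C\kappa_jr^{-2}\sqrt{r'\xi}\le Cz$. On $[r+\xi/2,r+\xi]$ we have $Q_0\asymp h$, so $\sqrt Q-\sqrt{Q_0}\ge c\min\{\kappa_jr^{-2}h^{-1/2},\sqrt{\kappa_j}/r\}$ there. This gives $Y\ge c\min\{z,\sqrt{z\sigma h}\}$, and $\sigma h\ge1$ by \eqref{scales}.

Finally $c\Lambda\le Q(y)\le C(1+z)\Lambda$ and $c(E-\lambda)\le Q(R)\le C(1+z)(E-\lambda)$, while $\lambda(E-\lambda)/E\asymp h$. So \eqref{uR}--\eqref{Y} yield
\begin{equation}\label{transfer}
R^{1-n}u(R)^2e^{2d(\lambda')}\le Ce^{-c\sqrt z}\,r^{1-n}\sqrt{\Lambda/h}\;u(y)^2,
\end{equation}
and the two sides are comparable when $z\le1$.

\smallskip
\emph{Step 3: the values at $y$.} On $[y-\ell,\infty)$ the function $u^2$ is convex and integrable, so we may assume that $u$ is positive and decreasing there. Then $\langle u,1_{[y-\ell,y]}\rangle\ge\ell\,u(y)$, and Bessel's inequality gives
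$$
\sum_{\lambda'\in I}u(y)^2\le\ell^{-1}=\sqrt\Lambda .
$$
If $z\le1$, then $|Q|\le C\ell^{-2}$ on $[r,y+\ell]$. From $0\le u(y+\ell)\le Cu(y)+\ell u'(y)$ we get $\ell|u'(y)|\le Cu(y)$. Gronwall's lemma then gives $|u|\le Cu(y)$ on $[r,y]$, so $\langle u,\psi\rangle^2\le C\ell\,u(y)^2$. By \eqref{cheb}, $\sum_{\lambda'\in I}u(y)^2\ge c\sqrt\Lambda$ in this case.

\smallskip
\emph{Step 4: summation.} Since $r^2/\sigma\ge cr^a\ge c$,
$$
\sum_jN_je^{-c\sqrt{z_j}}\asymp\sum_{j:\,z_j\le1}N_j\asymp(r^2/\sigma)^{(n-1)/2}.
$$
Together with \eqref{sep}, \eqref{transfer} and Step~3, this gives $\tilde\nu(I)\asymp\Lambda h^{-1/2}\sigma^{-(n-1)/2}=\Lambda\omega$.

A bounded interval involves finitely many eigenfunctions. For each of them, \eqref{LG} and the computation leading to \eqref{phase} apply from some fixed large $y$. They give $u(R)^2\le CR^{n-1}e^{-2d(\lambda')}$ for $R\ge y$. This proves the last assertion, which is clear for bounded $R$.
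\end{proof}

The function $\Phi$ may vary a great deal across one of these intervals. A convexity argument nevertheless allows us to replace $\tilde\nu$ by $\omega\,d\lambda$ in \eqref{spec}.

\begin{proposition}\label{prop:int}
Fix $\alpha\ge1$. There are $A$ and $R_0$ such that, for $R\ge R_0$ and $t\ge A/\Lambda_E$,
$$
p_t(x,x)\asymp1+\int_\alpha^{E-\Lambda_E}e^{\Phi(\lambda)}\,\omega(\lambda)\,d\lambda .
$$
\end{proposition}

\begin{proof}
We may assume that $K_1\ge1$ and that $\lambda_0\ge\alpha$ is large. Put $E_1=E-K_1\Lambda_E$ and $I_0=[0,\lambda_0)$. Cut $[\lambda_0,E_1)$ into consecutive intervals $I_1,\dots,I_N$ with lengths between $3K\Lambda$ and $8K\Lambda$, where $\Lambda$ is evaluated at the left endpoint. For large $R$ we have $N\ge3$. Each of these intervals contains one interval of Proposition~\ref{prop:window} and is covered by boundedly many. Hence
$$
\tilde\nu(I_i)\asymp\omega_i:=\int_{I_i}\omega\,d\lambda,\qquad \omega_i\asymp\omega_{i+1},\qquad \omega_1\asymp1,\qquad \omega_N\asymp\Lambda_E^{n/2}.
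$$
Also $\tilde\nu(I_0)\le C$. Set
$$
\Sigma^-=1+\sum_{i=1}^N\omega_i\inf_{I_i}e^\Phi,\qquad
\Sigma^+=\sup_{I_0}e^\Phi+\sum_{i=1}^N\omega_i\sup_{I_i}e^\Phi .
$$

By \eqref{tau}, $\tau\le C/\Lambda_E$ on $I_{N-1}\cup I_N\cup[E_1,E]$. We choose $A\ge1$ so large that $\Phi'<0$ there. With $t_0=1/\Lambda_E$, Lemma~\ref{lem:short} gives
$$
\int_{[E_1,\infty)}e^{-\lambda t}d\nu\le e^{-E_1(t-t_0)}p_{t_0}(x,x)\le C\Lambda_E^{n/2}e^{U(R)-E_1t}\le C\omega_Ne^{\Phi(E_1)},
$$
because $d(E_1)\le C$. The same bound holds for $\int_{E_1}^{E-\Lambda_E}e^\Phi\omega$. Since $\nu(\{0\})=1$, both sides of the claimed estimate lie between $c\Sigma^-$ and $C\Sigma^+$.

It remains to prove that $\Sigma^+\le C\Sigma^-$. Consider three consecutive intervals among $I_0,\dots,I_N$, and let $\bar\lambda$ be the right endpoint of their union. For $\lambda$ in this union,
$$
d(\lambda)=\int_0^{r(\bar\lambda)}\sqrt{(w^2-\lambda)_+}\,ds+\int_{r(\bar\lambda)}^R\sqrt{w^2-\lambda}\,ds .
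$$
The first term is $O(\ell\sqrt\Lambda)=O(1)$, and the second is concave in $\lambda$. So $\Phi$ differs from a convex function by $O(1)$ on this union. At any point, a convex function is at most all its values to the left, or at most all its values to the right. Thus
$$
\sup_{I_i}\Phi\le C+\max\Big\{\inf_{I_{i-1}}\Phi,\ \inf_{I_{i+1}}\Phi\Big\}\quad(1<i<N),\qquad
\sup_{I_0\cup I_1}\Phi\le C+\max\Big\{\Phi(0),\ \inf_{I_2}\Phi\Big\}.
$$
Finally $\sup_{I_N}\Phi\le\inf_{I_{N-1}}\Phi$ by monotonicity. These bounds give $\Sigma^+\le C\Sigma^-$.
\end{proof}

\section{The optimal bound on the kernel}\label{sec:main}

We begin with a uniform version of Laplace's method.

\begin{lemma}\label{lem:laplace}
Let $R$ be large and $P=[\lambda_1,E-\Lambda_E]$, with $1\le\lambda_1\le(1-c)E$. Let $\Psi$ be a $C^2$ function with $-\Psi''\asymp D$ on $P$, and let $\lambda_*$ be its maximum point on $P$. Then
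$$
\int_Pe^\Psi\omega\,d\lambda\le C\sigma(\lambda_*)^{-n/2}e^{\Psi(\lambda_*)},
$$
and the two sides are comparable if $\Psi'(\lambda_*)=0$.
\end{lemma}

\begin{proof}
Use the variable $\zeta=\int_{\lambda_*}^\lambda\sqrt D$, so that $\omega\,d\lambda=\sigma^{-n/2}d\zeta$. The $\lambda$-derivatives of $\log\sigma$ and $\log D$ are $O(1/h)$, and $h\sqrt D\ge c$ by \eqref{scales}. Hence $\log\sigma$ and $\log D$ are uniformly Lipschitz in $\zeta$.

Let $\hat\lambda$ be the midpoint of the segment between $\lambda_*$ and $\lambda$. Recall that $D(\eta)\asymp\eta^{\theta-3/2}(1-\eta/E)^{-1/2}$. If $\eta$ lies in the segment, at distance $\epsilon|\lambda-\lambda_*|$ from the nearer endpoint, it follows that $D(\eta)\le C\epsilon^{-3/2}D(\hat\lambda)$. Moreover $D\asymp D(\hat\lambda)$ on the middle third. The first fact gives $|\zeta|\le C\sqrt{D(\hat\lambda)}\,|\lambda-\lambda_*|$. The second, with $\Psi'(\lambda_*)(\lambda-\lambda_*)\le0$ and Taylor's formula, gives
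$$
\Psi(\lambda_*)-\Psi(\lambda)\ge cD(\hat\lambda)(\lambda-\lambda_*)^2\ge c\zeta^2 .
$$
The upper bound follows, since $\int e^{C|\zeta|-c\zeta^2}d\zeta<\infty$. If $\Psi'(\lambda_*)=0$, then $\Psi\ge\Psi(\lambda_*)-C$ for $|\zeta|\le1$. The $\zeta$-length of $P$ is at least $1$ for large $R$, so the lower bound follows too.
\end{proof}

For $a<2$ the function $\Phi$ is, up to a bounded error, a rescaling of
$$
g(v)=\frac2a-\int_v^1\frac{1-u^\theta}{\sqrt{u-v}}\,du,\qquad 0\le v\le1 .
$$
We have $g(0)=0$, $g'(0)=1/(2-a)$ and
\begin{equation}\label{g}
g'(v)=\theta\int_v^1\frac{u^{\theta-1}\,du}{\sqrt{u-v}},\qquad
g''(v)=-\frac\theta{\sqrt{1-v}}+\theta(\theta-1)\int_v^1\frac{u^{\theta-2}\,du}{\sqrt{u-v}} .
\end{equation}
Put $E_0=\frac{a^2}4R^{2a-2}$ and $\bar t=\frac a2\,tR^{a-2}$, and define
$$
\Phi_0(E_0v)=\frac a2R^a\big(g(v)-\bar t\,v\big),\qquad M_0=\max_{[0,E_0]}\Phi_0 .
$$

\begin{lemma}\label{lem:scaling}
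Let $1<a<2$ and $R\ge1$.
\begin{itemize}
\item[(i)] We have $0\le E_0-E\le CR^{2a-4}$, $|\Phi-\Phi_0|\le C$ on $[0,E_0]$, and $|M-M_0|\le C$.
\item[(ii)] If $a\ge3/2$, then $g$ is concave.
\item[(iii)] If $a<3/2$, there are $0<v_1<v_c<1$ such that $g(v)/v$ is strictly increasing on $(0,v_c]$ and strictly decreasing on $[v_c,1]$, and $-g''\asymp(1-v)^{-1/2}$ on $[v_1,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The bound on $E_0-E$ is immediate. By Fubini's theorem,
$$
2d(\lambda)=\int_\lambda^\infty(R-r(\eta))_+(\eta-\lambda)^{-1/2}d\eta .
$$
Replacing $r$ by $r_0$ here, and $U(R)$ by $R^a$ in \eqref{Phi}, turns $\Phi$ into $\Phi_0$. The error is bounded because $|r-r_0|\le C(1+\eta)^{-\theta}$ and $\theta>1/2$. This proves (i). Assertion (ii) follows from \eqref{g}, since $\theta\le1$.

Let $\theta>1$. Substituting $u=vu'$ in the formula for $g'$ and differentiating, we get $vg''=(\theta-\frac12)g'-\theta(1-v)^{-1/2}$. Hence
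$$
vg'''=\Big(\theta-\frac32\Big)g''-\frac\theta2(1-v)^{-3/2},
$$
so $g'''<0$ at every zero of $g''$. By \eqref{g}, $g''\sim-\theta(1-v)^{-1/2}$ as $v\to1$. Also $g''>0$ near $0$, by Fatou's lemma and the inequality $(\theta-1)\int_0^1u^{\theta-5/2}du>1$. So $g''$ has exactly one zero $v_0$.

The function $vg'-g$ vanishes at $0$, increases up to $v_0$, and then decreases to $-g(1)<0$. We take for $v_c$ its zero in $(v_0,1)$, and for $v_1$ any point of $(v_0,v_c)$.
\end{proof}

These lemmas and Proposition~\ref{prop:int} lead to the main result.

\begin{theorem}\label{thm:main}
Let $a>1$ and $n\ge1$, and let $\Pi_t$ be defined by \eqref{Phi} and \eqref{Pi}. There is a constant $C=C(a,n)$ such that
$$
C^{-1}\,\Pi_t(x)\le p_t(x,x)\le C\,\Pi_t(x)\qquad\text{for all }t>0,\ x\in\R^n .
$$
Consequently $p_t(x,y)\le C\,\Pi_t(x)^{1/2}\,\Pi_t(y)^{1/2}$, and any positive function $V_t$ such that $p_t(x,y)\le V_t(x)V_t(y)$ for all $x,y$ satisfies $V_t^2\ge\Pi_t/C$.
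\end{theorem}

\begin{proof}
Only the first assertion needs a proof. Fix $A$ and $R_0$ large. For $R\le R_0$ both quantities are comparable to $1+t^{-n/2}$.

Let $R\ge R_0$ and $t\le A/\Lambda_E$. Then $1\le p_t(x,x)\asymp t^{-n/2}e^M$ by Lemma~\ref{lem:short}, and this settles the case $a<3/2$. For $a\ge3/2$ such times are bounded. Hence the minimum in \eqref{Pi} is comparable to $t$ if $a>3/2$. If $a=3/2$, the integral in \eqref{Pi} is at most $CRe^{M-cR^{3/2}}$, which is harmless.

From now on $R\ge R_0$ and $t\ge A/\Lambda_E$, so that Proposition~\ref{prop:int} applies. We have $\Phi'<0$ on $[E-\Lambda_E,E]$. If $a<2$, the same holds for $\Phi_0'$ on $[E-\Lambda_E,E_0]$, and $E_0-\lambda\asymp E-\lambda$ for $\lambda\le E-\Lambda_E$, because $E_0-E=o(\Lambda_E)$.

\smallskip
\emph{The case $a>3/2$.} Here $\theta<1$. By \eqref{r} we can fix $\alpha$ so that $-r''\asymp\lambda^{\theta-2}$ for $\lambda\ge\alpha$. On $P=[\alpha,E-\Lambda_E]$, differentiating \eqref{tau} gives
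$$
-\Phi''(\lambda)=\frac{r'(E)}{\sqrt{E-\lambda}}-\int_\lambda^E\frac{r''(\eta)\,d\eta}{\sqrt{\eta-\lambda}}\asymp D(\lambda).
$$
Indeed both terms are positive and $O(D)$. The first is comparable to $D$ for $\lambda\ge E/2$, and the second for $\lambda\le E/2$.

Let $\lambda_*$ be the maximum point of $\Phi$ on $P$. As in the proof of Proposition~\ref{prop:int}, $\Phi$ is convex up to $O(1)$ on $[0,\alpha]$. Hence $M=\max\{1,\Phi(\lambda_*)\}+O(1)$. Consider
$$
G(\lambda)=\Phi(\lambda)-\lambda\Phi'(\lambda)=U(r(\lambda))-\int_{r(\lambda)}^R\frac{(w-\sqrt{w^2-\lambda})^2}{\sqrt{w^2-\lambda}}\,ds .
$$
For $\lambda=\alpha$ the integrand is $O(s^{3-3a})$ at infinity, so $G(\alpha)=O(1)$. Since $G'=-\lambda\Phi''\asymp\lambda D$ and $\theta+\frac12=a\theta$, we obtain
$$
c\lambda^{a\theta}-C\le G(\lambda)\le C\lambda^{a\theta}\qquad\text{on }P.
$$

Suppose first that $\Phi'(\lambda_*)\ne0$. Then $\lambda_*=\alpha$, $t>\tau(\alpha)\ge c$ and $\Phi(\alpha)\le G(\alpha)\le C$. So $M\asymp1$ and $\Pi_t(x)\asymp1$, while $p_t(x,x)\asymp1$ by Lemma~\ref{lem:laplace}.

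Suppose now that $\Phi'(\lambda_*)=0$. Then $t=\tau(\lambda_*)$ and $\Phi(\lambda_*)=G(\lambda_*)$. Hence $M=\Phi(\lambda_*)+O(1)$ and $M\asymp\lambda_*^{a\theta}$. With $\sigma_*=\sigma(\lambda_*)$, Lemma~\ref{lem:laplace} gives
$$
p_t(x,x)\asymp1+\sigma_*^{-n/2}e^M .
$$
We have $\sigma_*\le\lambda_*^{\theta-1/2}\asymp M^{(2-a)/a}$, with equality in the first relation if $\lambda_*\le E/2$. By \eqref{tausigma}, $\sigma_*\le Ct$, and $\sigma_*\asymp t$ if $\lambda_*\ge E/2$ or $a>2$. In all cases $\sigma_*\asymp\min\{t,M^{(2-a)_+/a}\}$. In particular $\sigma_*^{-n/2}e^M\ge c$, and the result follows.

\smallskip
\emph{The case $a<3/2$.} By Lemma~\ref{lem:scaling}, $p_t(x,x)\asymp1+J_1+J_2$, where $J_1$ and $J_2$ are the integrals of $e^{\Phi_0}\omega$ over $[1,v_1E_0]$ and over $P=[v_1E_0,E-\Lambda_E]$. Put $\bar t_c=g(v_c)/v_c=g'(v_c)$. On $P$ we have $-\Phi_0''\asymp D$ and $\Phi_0'+t\asymp\sigma$.

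If $\bar t\le\bar t_c$, then $\Phi_0'(v_cE_0)\ge0$, so $\Phi_0$ has a critical point $\lambda_*\ge v_cE_0$ in $P$. It is a global maximum point, because $g(v)-\bar tv\le v_c(\bar t_c-\bar t)$ for $v\le v_c$. Since $t\asymp\sigma(\lambda_*)$, Lemma~\ref{lem:laplace} gives $J_2\asymp t^{-n/2}e^M$. If $\bar t>\bar t_c$, then $M_0=0$ and $t\ge c$. Also $\sigma\ge c/\Lambda_E\ge c$ on $P$. So both $J_2$ and $t^{-n/2}e^M$ are bounded.

It remains to show that $J_1\le C(1+t^{-n/2}e^M)$. On $[1,v_1E_0]$ we have $\omega\le C$. Moreover $g(v)\le\bar t_1v$ for $v\le v_1$, where $\bar t_1=g(v_1)/v_1<\bar t_c$. Let $\bar t_2=(\bar t_1+\bar t_c)/2$. If $\bar t\ge\bar t_2$, then $\Phi_0(\lambda)\le-c\lambda$ on $[1,v_1E_0]$, and $J_1\le C$. If $\bar t\le\bar t_2$, then for $v\le v_1$
$$
g(v)-\bar tv\le v_c(\bar t_1-\bar t)_+\le v_c(\bar t_c-\bar t)-v_c(\bar t_c-\bar t_2).
$$
Hence $\Phi_0\le M_0-cR^a$ on $[1,v_1E_0]$. As $t\le CR^{2-a}$, we get $J_1\le CEe^{M-cR^a}\le Ct^{-n/2}e^M$.

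\smallskip
\emph{The case $a=3/2$.} Now $\Lambda=1$, $\sigma=\sqrt h$ and $\omega=h^{-(n+1)/4}$. With $\lambda=\frac9{16}u$,
$$
\Phi_0=R^{3/2}-(R-u)^{3/2}-\tfrac9{16}tu .
$$
Take $\alpha=9/8$ in Proposition~\ref{prop:int}. The range $2\le u\le R/2$ contributes a quantity comparable to the integral in \eqref{Pi}. Let $J_2$ be the contribution of $P=[E_0/2,E-1]$, where $-\Phi_0''\asymp D$. The derivative of $\Phi_0$ vanishes at $u_*=R-\frac9{64}t^2$.

If $u_*\ge R/2$, then $J_2\asymp t^{-n/2}e^M$ by Lemma~\ref{lem:laplace}. If $u_*<R/2$, the same lemma gives $J_2\le CR^{-n/4}e^M$, and there are two possibilities. When $u_*\le0$ we have $M_0=0$, so $J_2$ and $t^{-n/2}e^M$ are bounded. When $0<u_*<R/2$ we have $t\asymp\sqrt R$, so $J_2\le Ct^{-n/2}e^M$. Furthermore $\Phi_0\ge M_0-C$ and $\omega\ge cR^{-(n+1)/4}$ for $u_*+2\le u\le u_*+R^{1/4}$, whence $p_t(x,x)\ge ct^{-n/2}e^M$. In each case $p_t(x,x)\asymp\Pi_t(x)$.
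\end{proof}

Here are two consequences in the range where the kernel is unbounded.

\begin{corollary}\label{cor:time}
Let $1<a<2$.
\begin{itemize}
\item[(i)] If $a\le3/2$, then uniformly in $t\le1$ and $x\in\R^n$,
$$
p_t(x,x)\asymp t^{-n/2}\exp\Big(|x|^a-\frac{a^2}4\,t\,|x|^{2a-2}\Big).
$$
For every $a\in(1,2)$ and fixed $t>0$, as $|x|\to\infty$,
$$
\log p_t(x,x)=|x|^a-\frac{a^2}4\,t\,|x|^{2a-2}+O\big(1+|x|^{4a-6}\big).
$$
\item[(ii)] Let $s_a=\frac2a\sup_{0<v\le1}g(v)/v$. Fix $s>0$, take $t=s|x|^{2-a}$ and let $|x|\to\infty$. Then $\log p_t(x,x)$ is of order $|x|^a$ if $s<s_a$, and is bounded if $s>s_a$. Moreover
$$
s_a=\frac2{a(2-a)}\quad\text{if }a\ge\frac32,\qquad s_a>\frac2{a(2-a)}\quad\text{if }a<\frac32 .
$$
\end{itemize}
\end{corollary}

\begin{proof}
Recall that $U(R)=R^a+O(1)$ and $E=E_0+O(1)$. For $a\le3/2$ and $R\ge1$ we have $\Lambda_E\le C$, so (i) follows from Lemma~\ref{lem:short}. For $a>3/2$ it follows from \eqref{Mshort} and Theorem~\ref{thm:main}.

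In (ii) we have $\bar t=as/2$. Thus $M_0$ is a positive multiple of $R^a$ if $s<s_a$, and $M_0=0$ if $s>s_a$. In the latter case, when $a=3/2$, the exponent in the integral of \eqref{Pi} is at most $-c\sqrt R\,u$. Theorem~\ref{thm:main} gives the claim. The value of $s_a$ comes from $g'(0)=1/(2-a)$ and Lemma~\ref{lem:scaling}.
\end{proof}

To interpret (ii), note that $p_{2t}(x,x)-1=\|p_t(x,\cdot)-1\|_2^2$, and that the flow $\dot X=-aX^{a-1}$ goes from $R$ to $0$ in time $R^{2-a}/(a(2-a))$. Assertion (i) excludes any bound $p_t(x,x)\le C(t)\rho(x)^{-\kappa(t)}$ with $\kappa(t)<1$. This is what the closing remark of \cite{bbgm} anticipated; this qualitative fact can also be read from the lower bounds of \cite{cw,bk}.

\begin{remark}\label{rem:action}
We have $M=U(x)-S_t(x)$, where
$$
S_t(x)=\inf\frac14\int_0^t|\dot X+\nabla U(X)|^2\,ds=\inf\int_0^t\Big(\frac14|\dot X|^2+w(|X|)^2\Big)ds
$$
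and the infimum is over paths with $X_0=X_t=x$. Indeed, if $\lambda=\min w(|X|)^2$, the last integrand is at least $\lambda+|\dot X|\sqrt{w^2-\lambda}$, so the integral is at least $\lambda t+2d(\lambda)$. Conversely, for $x\neq0$ we have $\tau(0^+)=\infty$, so a maximum point $\lambda$ of $\Phi$ satisfies $\tau(\lambda)=t$. The radial path that goes down to $r(\lambda)$ and back with speed $2\sqrt{w^2-\lambda}$ then gives equality.

This action is classical in small noise and semiclassical limits, see \cite{fw,liyau}. The content of Theorem~\ref{thm:main} is that it gives the exponent with a bounded error, uniformly in $t$ and $x$, once the right prefactor is inserted.
\end{remark}

\begin{remark}
The extra term for $a=3/2$ cannot be dropped. At time $t=\frac83\sqrt R$ the number $M$ is bounded, and the exponent in the integral of \eqref{Pi} is comparable to $-u^2/\sqrt R$. So for large $R$, $p_t(x,x)$ is of order $R^{1/8}$ if $n=1$, $R^{1/16}$ if $n=2$, $\log R$ if $n=3$, and $1$ if $n\ge4$.
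\end{remark}

\begin{remark}
Theorem~\ref{thm:main} is optimal among all bounds of the form $V_t(x)V_t(y)$. By \cite[Proposition~2.1]{bbgm}, it is therefore also optimal among all bounds $\|e^{tL/2}f\|_2\le\|fV_t\|_1$. It does not describe the decay in $|x-y|$. For $t\le1$, a Gaussian factor as in \eqref{bgwbound} can be restored by taking a geometric mean with the Feynman--Kac bound $\sqrt{\rho(x)\rho(y)}\,p_t(x,y)\le Ct^{-n/2}e^{-|x-y|^2/4t}$. We have not obtained matching upper and lower bounds off the diagonal.
\end{remark}

\end{document}
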